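\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ts}{\widetilde{\sigma}}

\begin{document}
\title{Log canonical singularities of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a higher secant variety admits a log canonical or log terminal boundary. For a sufficiently positive embedding of a smooth variety of dimension $n\ge2$, we show that the normalized $k$-th secant variety admits no log canonical boundary if $k\ge9$, or if $n\ge3$ and $k\ge8$. Both bounds are sharp: it is of Fano type for Veronese surfaces when $k\le8$, and for Veronese threefolds when $k\le7$.
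\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, embedded by a very ample line bundle $L$. For $k\ge2$, the $k$-th secant variety $\sigma_k=\sigma_k(X,L)$ is the closure of the union of the linear spans of $k$ points of $X$. When $L$ is sufficiently positive, $\sigma_2$ is normal by Ullery \cite{U} and Du Bois by Chou and Song \cite{CS}. Chou and Song asked whether it carries a boundary making it log canonical (lc), or Kawamata log terminal (klt) when its singularities are rational \cite[Question 1.6]{CS}. They constructed an lc boundary when all one-point blow-ups of $X$ are Fano.

For curves, Ein, Niu and Park \cite{ENP} settled this question for every $k$, and the answer depends only on the genus. Choi, Lacini, Park and Sheridan \cite{CLPS} proved that $\sigma_k$ is normal and Du Bois for sufficiently positive $L$ whenever $n\le2$ or $k\le3$, and they raised the question of Chou and Song for higher $k$. For surfaces they ruled out log terminal singularities when $k\ge10$ and log canonical ones when $k\ge11$. We know of no earlier positive result for $n\ge2$, $k\ge3$ and $L$ arbitrarily positive.

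In this paper we find the exact thresholds in dimensions two and three. Write $\ts_k$ for the normalization of $\sigma_k$. A normal variety is of \emph{lc type} (resp.\ \emph{klt type}) if each point has a neighborhood $U$ with an effective $\QQ$-divisor $\Delta$ such that $(U,\Delta)$ is lc (resp.\ klt). A normal projective variety $W$ is of \emph{Fano type} if there is a klt pair $(W,\Delta)$ with $-(K_W+\Delta)$ ample.

\begin{theorem}[= Theorem \ref{fano}]\label{A}
Let $d\ge k-1$. Then $\ts_k(\PP^n,\OO(d))$ is of Fano type in each of the following cases:
\[
n=2,\ k\le8;\qquad n=3,\ k\le7;\qquad n\ge4,\ k\le5 .
\]
In particular, it has rational singularities.
\end{theorem}

The cases with $n\ge3$ and $k\ge4$ lie outside the range of \cite[Theorem A]{CLPS}, since the Hilbert scheme of points is then singular. Our second result applies to an arbitrary $X$ under the following hypothesis.

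\begin{assumption}\label{assumption}
The line bundle $L$ is $(2k-1)$-very ample, and $L+34K_X$ is ample.
\end{assumption}

\begin{theorem}[= Theorem \ref{notlc}]\label{B}
Suppose that $n=2$ and $k\ge9$, or that $n\ge3$ and $k\ge8$. Under Assumption \ref{assumption}, $\ts_k(X,L)$ is not of lc type.
\end{theorem}

Together the two theorems give a complete answer for Veronese surfaces and threefolds of large degree.

\begin{corollary}
Let $n\in\{2,3\}$, $d\ge 2k-1$ and $d>34(n+1)$. For $\ts_k(\PP^n,\OO(d))$, the properties of being of Fano type, of klt type and of lc type are all equivalent to $k\le10-n$. \qed
\end{corollary}

By contrast, for every $k$ the variety $\sigma_k(\PP^2,\OO(d))$ has rational singularities once $d\gg0$ \cite[Theorem A]{CLPS}.

To prove Theorem \ref{A}, we reduce it to a bound for a log canonical threshold on $(\PP^n)^k$. We then pass a curve of genus one through the $k$ points, a plane cubic or an intersection of two quadrics, and compare its equations with a Weierstrass model. The numbers $8$ and $7$ come from writing the sum of the positive roots as a sum of weights. A similar count controls the cusp in the work of Bhargava and Shankar \cite{BS}. For Theorem \ref{B} we let $9$ or $8$ points collide. On a surface this is the degeneration behind Scala's theorem \cite{Sc} that the isospectral Hilbert scheme of at least nine points is not lc. Its effect on the boundary of the secant bundle was observed in \cite{CLPS}.

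These results fall short of a classification of all pairs $(X,k)$, and we do not address the normality of $\sigma_k$ itself. For Veronese varieties of large degree, the only cases left are the following.

\begin{question}
Are $\ts_6(\PP^n,\OO(d))$ and $\ts_7(\PP^n,\OO(d))$ of klt type for $n\ge4$ and $d\gg0$?
\end{question}

\section{Notation and preliminaries}

From now on $n\ge2$.

\subsection{The secant bundle}
We use the construction of \cite{CLPS}. Let $H$ be the normalization of the smoothable component of the Hilbert scheme of $k$ points of $X$. A line bundle $M$ on $X$ gives a line bundle $M^{(k)}$ on $H$, pulled back from the symmetric product. It also gives a vector bundle $E_M$ with fiber $H^0(M|_\eta)$ at $\eta$. We write $\det E_M=M^{(k)}-\delta$.

Let $H^\circ\subset H$ be the smooth open set of schemes supported at $k-1$ or $k$ points. Put $H'=H$ if $n=2$. If $n\ge3$, let $H'$ be the open set of schemes whose connected components have length at most $8$. Thus $H'=H$ whenever $k\le8$.

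The punctual Hilbert scheme of length $j$ has dimension $(n-1)(j-1)$ if $n=2$ \cite{Br} or $j\le8$ \cite[Theorem 1.2]{JK}. Hence $H'\setminus H^\circ$ has codimension at least two. The variety $H^\circ$ is the quotient by $S_k$ of the blow-up of an open subset of $X^k$ along the diagonals. The exceptional divisor of this blow-up is both the pullback of $\delta$ and the ramification divisor. Therefore
\[
K_{H'}\sim_\QQ K_X^{(k)}+(n-2)\delta .
\]

Let $\pi:P=\PP(E_L)\to H$ be the secant bundle, with tautological class $\xi$, and let $P'=\pi^{-1}(H')$. A point of $P$ consists of a scheme $\eta$ and a nonzero functional $\varphi$ on $H^0(L|_\eta)$, up to scale. If $L$ is $(k-1)$-very ample, then $\xi$ defines a surjective morphism $t:P\to\ts_k$.

Let $Z\subset P'$ be the divisor of the determinant of the pairing
\[
\pi^*E_{\OO}\otimes \pi^*E_L\to\OO(\xi),\qquad (a,b)\mapsto\varphi(ab).
\]
It is the locus where $\varphi$ factors through a proper subscheme of $\eta$. Over a reduced scheme its equation is $\varphi_1\cdots\varphi_k=0$. It contains the whole fiber over $\eta$ exactly when $\eta$ is not Gorenstein. So $Z$ is a prime divisor, and on $P'$ we have
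\begin{equation}\label{classes}
Z\sim k\xi-\pi^*(L^{(k)}-2\delta),\qquad K_{P'}+Z\sim_\QQ\pi^*\big(K_X^{(k)}+(n-1)\delta\big).
\end{equation}
In particular $K_{P'}$ is $\QQ$-Cartier. If $n\le3$ or $k\le5$, the Gorenstein locus of $H$ is smooth (see \cite[Introduction]{CLPS} and the references there), and then $P'\setminus Z$ is smooth.

If $L$ is $(2k-1)$-very ample, the spans of two schemes of length $k$ meet in the span of their intersection. In that case $t$ is birational, and $Z$ is the only divisor of $P'$ that it can contract.

\subsection{Log discrepancies}
We follow \cite{KM} for singularities of pairs. We allow positive rational multiples of divisorial valuations. We write $A(v;W,B)$ for the log discrepancy, and $A(v)$ if $B=0$ and $W$ is understood. For the trivial valuation we set $A=0$. An \emph{lc place} of an lc pair is a divisorial valuation with log discrepancy zero.

Let $v$ be a divisorial valuation of a function field $K$, with valuation ring $\OO_v$. The forms $dg/g$, for $g\in K^*$, span an $\OO_v$-lattice in $\Omega^1_{K/\CC}$. For a $p$-form $\theta$, let $\ell_v(\theta)$ be its order with respect to the $p$-th exterior power of this lattice. We will use the following standard properties.
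\begin{enumerate}
\item $\ell_v(dg)\ge v(g)$ and $\ell_v(\theta\wedge\theta')\ge\ell_v(\theta)+\ell_v(\theta')$.
\item The order $\ell_v(\theta)$ does not decrease under an extension of valued function fields, and it is unchanged under a finite extension.
\item If $\theta$ is a form of top degree with divisor $-B$ on a normal model $W$ on which $v$ has a center, then $\ell_v(\theta)=A(v;W,B)$.
\end{enumerate}
Property (3) extends to pluricanonical forms. Recall also that the restriction of $v$ to a subfield containing $\CC$ is divisorial or trivial.

Let $Y=\PP(\bigoplus_i\mathrm{pr}_i^*L)\to X^k$, and let $\partial Y$ be the sum of its $k$ coordinate divisors. Away from the diagonals there is an \'etale $S_k$-cover $Y\to P$, under which $Z$ pulls back to $\partial Y$. For a $\QQ$-divisor $D$ on $H'$, let $\overline D$ be the closure in $X^k$ of its pullback to the complement of the diagonals. We use the same symbol for the pullback of $\overline D$ to $Y$.

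\begin{lemma}\label{compare}
Let $U\subset X$ be open, and let $H_U\subset H'$ be the set of schemes supported in $U$. Let $D$ be a $\QQ$-Cartier divisor on $H_U$ such that $K_P+Z+\pi^*D\sim_\QQ0$ over $H_U$. Let $w$ be a divisorial valuation of $\CC(Y)$ centered over $H_U$, and let $v$ be its restriction to $\CC(X^k)$. Then
\[
A(w;P,Z+\pi^*D)=A(w;Y,\partial Y+\overline D)\ge A(v;X^k,\overline D).
\]
\end{lemma}

\begin{proof}
Take an $m$-canonical form with divisor $-m(Z+\pi^*D)$ over $H_U$. Its pullback to $Y|_{U^k}$ has divisor $-m(\partial Y+\overline D)$, because this is true off the diagonals, which have codimension at least two. This gives the equality. The sheaf $\omega_Y(\partial Y)$ is locally generated by $dx\wedge\bigwedge_{i\ge2}d\log(\varphi_i/\varphi_1)$, where $dx$ generates $\omega_{X^k}$. So the inequality follows from (1) and (2).
\end{proof}

\subsection{Models of genus one curves}\label{models}
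Let
\[
(n,a,k_0)=(2,3,8)\quad\text{or}\quad(3,2,7).
\]
In both cases $(n-1)a=n+1$, $a^n=k_0+1$ and $h^0(\OO_{\PP^n}(a))=10$. The group $G=SL_{n-1}\times SL_{n+1}$ acts on
\[
V=H^0(\OO_{\PP^n}(a))^{\oplus(n-1)} .
\]
A general $f\in V$ defines a smooth curve $C_f$ of genus one, with a Poincar\'e residue $\omega_f$. This form is compatible with the action of $G$, and $\omega_{\lambda f}=\lambda^{-(n-1)}\omega_f$. The Weierstrass models
\begin{gather*}
X_0X_2^2-X_1^3-\alpha X_0^2X_1-\beta X_0^3,\\
\big(X_0X_3-X_1^2,\ X_2^2-X_1X_3-\alpha X_0X_1-\beta X_0^2\big)
\end{gather*}
define the curve $y^2=x^3+\alpha x+\beta$, and their residue is a constant multiple of $dx/y$. Over an algebraically closed field, every smooth model is equivalent to a Weierstrass model under $G$ and scalars. Moreover, there are homogeneous $G$-invariant polynomials on $V$ that restrict to $\alpha$ and $\beta$. See \cite{F} for these classical facts.

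\begin{lemma}\label{normalform}
Let $K_1\supset\CC$ be a field with a discrete or trivial valuation $v$ that is trivial on $\CC$. Let $f\in V(\OO_v)$ define a smooth curve over $K_1$. After a finite extension of $K_1$ we can write
\[
f=\lambda\, g\,\tau f_0,\qquad v(\lambda)\ge0,
\]
where $g\in G(\OO_v)$, the element $\tau\in G(K_1)$ is diagonal, and $f_0$ is $G(\OO_v)$-equivalent to an integral Weierstrass model whose reduction is smooth or nodal.
\end{lemma}

\begin{proof}
Put $f$ in Weierstrass form, and rescale so that $\min\{v(\alpha),v(\beta)\}=0$. Thus $f=\lambda g'f_1$, with $g'\in G(K_1)$ and $f_1$ a Weierstrass model of the required kind. The invariants of $f$ are integral, so $v(\lambda)\ge0$. Write $g'=g\tau g_2$ in Smith normal form and take $f_0=g_2f_1$.
\end{proof}

\section{Log terminal property}

In this section $X=\PP^n$. For $j\ge1$, let $\fa_j\subset\OO_{X^k}$ be the base ideal of the determinants $\det(u_l(x_i))$, where $u_1,\dots,u_k$ are forms of degree $j$. These determinants are also sections of $N_j=\det E_{\OO(j)}$ on $H$. The following estimate is the main step.

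\begin{proposition}\label{estimate}
Let $(n,a,k_0)$ be as in \S\ref{models} and let $k\le k_0$. Then every divisorial valuation $v$ of $\CC(X^k)$ satisfies
\[
A(v)\ge(n-1)\,v(\fa_a).
\]
If equality holds, then $k=k_0$, and the flat limit of $\{x_1,\dots,x_k\}$ along $v$ lies in a finite intersection of $n$ hypersurfaces of degree $a$.
\end{proposition}

\begin{proof}
\emph{Step 1. Adding a curve.}
Place each $x_i$ in a standard affine chart in which its coordinates are integral. Choose a basis $u_1,\dots,u_{10}$ of the $\OO_v$-module of integral forms of degree $a$, such that $u_{k+1},\dots,u_{10}$ vanish at all the $x_i$. Then $\det(u_l(x_i))_{i,l\le k}$ has valuation $v(\fa_a)$. Define $f=(f_j)\in V$ by
\[
f_j=\sum_{l>k}c_{jl}u_l ,
\]
where the $c_{jl}$ are new variables. Extend $v$ to $K=\CC(X^k)(c_{jl})$ by the Gauss valuation, so that $f$ is integral.

The field $K$ is the function field of a component $I$ of
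\[
\{(f,x_1,\dots,x_k)\in V\times X^k: x_i\in C_f\}.
\]
Since $h^0(\OO_{C_f}(a))=k_0+1$, any $k$ general points of a general $C_f$ impose independent conditions on forms of degree $a$. Hence $I$ dominates $V$, with general fiber $C_f^k$.

Let $df$ be the volume form of $V$, and let $\omega_i$ be the form $\omega_f$ on the $i$-th factor. Then
\[
\Omega=df\wedge\omega_1\wedge\dots\wedge\omega_k
\]
is, up to sign, the residue of $df\wedge dx/\prod_{i,j}f_j(x_i)$. We can also compute this residue by eliminating the coefficients of $u_1,\dots,u_k$. This shows that $\Omega$ is a unit multiple of $dx\wedge dc/\det(u_l(x_i))^{n-1}$. Therefore
\begin{equation}\label{omega}
\ell_v(\Omega)=A(v)-(n-1)\,v(\fa_a).
\end{equation}

Apply Lemma \ref{normalform} over a finite extension $K_1$ of $\CC(V)$, and enlarge $K$ to contain $K_1$. Finite extensions do not affect \eqref{omega}, and we make further ones as needed. Put $e=v(\lambda)\ge0$.

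\smallskip
\emph{Step 2. The contribution of the points.}
Let $y_i\in C_{f_0}(K)$ correspond to $x_i$, and let $\omega'_i\in\Omega^1_{K/K_1}$ be the pullback of $\omega_{f_0}$ by $y_i$. Then
\begin{equation}\label{factor}
\Omega=\lambda^{-k(n-1)}\,df\wedge\omega'_1\wedge\dots\wedge\omega'_k ,
\end{equation}
for any lifts of the $\omega'_i$ to $\Omega^1_{K/\CC}$. We claim that there are lifts with $\ell_v(\omega_i')\ge0$.

If $y_i$ reduces to a smooth point, then $\omega'_i$ is a unit times $dz$ for an integral coordinate $z$. Suppose that it reduces to the node. After translating $x$, write the curve as $y^2=(x^2-\varpi)(x-\gamma)$, where $x-\gamma$ is a unit at $y_i$. With $u=\sqrt{x-\gamma}$ we have
\[
dx/y=u^{-1}\,d\log(x+y/u)\quad\text{in }\Omega^1_{K/K_1}.
\]
This proves the claim.

\smallskip
\emph{Step 3. The contribution of the equations.}
Let $\mu$ run over the monomial basis of $V$. The element $\tau$ multiplies $\mu$ by a scalar of valuation $-h(\mu)$. After permuting the variables and the equations, we may assume that
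\[
h(X_0^{m_0}\cdots X_n^{m_n})=\textstyle\sum m_jh_j\pm b,\qquad h_0\ge\dots\ge h_n,\quad \sum h_j=0,\quad b\ge0 .
\]
Here $b=0$ if $n=2$. If $n=3$, the sign is $+$ in the first quadric and $-$ in the second. The model $f'=\lambda\tau f_0=g^{-1}f$ is integral, so its coefficients satisfy
\[
v(f'_\mu)\ge w_\mu:=(e-h(\mu))_+ ,
\]
where $x_+=\max\{x,0\}$.

Put $\theta=g^{-1}dg$. All its entries have $\ell_v\ge0$, and
\begin{equation}\label{wedge}
df=\bigwedge_\mu\big(df'_\mu+(\theta f')_\mu\big).
\end{equation}
In the factor indexed by $\mu$, the term $df'_\mu$ and the terms from the diagonal of $\theta$ have order at least $w_\mu$. Every other term is a constant multiple of $\theta_\rho f'_{\mu+\rho}$, where $\rho$ is a root of $G$ and $\theta_\rho$ is the corresponding off-diagonal entry. Such a term has order at least $w_{\mu+\rho}\ge w_\mu-h(\rho)_+$. In a nonzero term of the expansion of \eqref{wedge}, each $1$-form $\theta_\rho$ occurs at most once. Consequently
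\begin{equation}\label{df}
\ell_v(df)\ge\sum_\mu w_\mu-R,\qquad R=\sum_\rho h(\rho)_+=\sum_{i<j}(h_i-h_j)+2b .
\end{equation}
The same argument bounds the wedge product of any subset of the factors.

If $n=2$, let $S=\{X_0^3,\ X_0X_1^2\}$. If $n=3$, let $S$ consist of $X_0^2$, $X_0X_1$, $X_1^2$, $X_2^2$ in the first quadric, together with $X_0^2$, $X_0X_1$ in the second. In the two cases we have $R=4h_0+2h_1$ and $R=6h_0+4h_1+2h_2+2b$ respectively. Hence
\[
\sum_{\mu\in S}h(\mu)=R,\qquad \dim V-|S|=(n-1)k_0 .
\]
Since $\sum_\mu h(\mu)=0$, we obtain
\begin{equation}\label{weights}
\begin{split}
\sum_\mu w_\mu&=e\dim V+\sum_\mu(h(\mu)-e)_+\\
&\ge e\dim V+\sum_{\mu\in S}(h(\mu)-e)=(n-1)k_0e+R .
\end{split}
\end{equation}
Combining \eqref{factor}, \eqref{df} and \eqref{weights} gives
\[
\ell_v(\Omega)\ge(n-1)(k_0-k)\,e\ge0 .
\]
By \eqref{omega}, this is the required inequality.

\smallskip
\emph{Step 4. In the case of equality, the curve degenerates to a cone.}
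Suppose that $\ell_v(\Omega)=0$. Then \eqref{df} and \eqref{weights} are equalities. So $h(\mu)\ge e$ for $\mu\in S$, and $h(\mu)\le e$ for $\mu\notin S$.

If $n=2$, the weight of $X_0^2X_1\notin S$ is the average of the two weights in $S$, so all three equal $e$. If $n=3$, the same reasoning applies to $X_0^2,X_0X_2,X_2^2$ in the first quadric, and then $X_0^2$ in the second quadric forces $b=0$. In both cases
\[
h_0=\dots=h_{n-1}=e/a,\qquad b=0 .
\]

If $e=0$, then $\ell_v(df)=0$, so $v$ is trivial on $\CC(V)$. Its center on $I$ then lies in the smooth open set where $\Omega$ is regular, and $\ell_v(\Omega)>0$. This is a contradiction. Hence $e>0$ and $k=k_0$. After rescaling the variables and the equations by units, we have
\[
f'=f_0(X_0,\dots,X_{n-1},sX_n),\qquad v(s)>0 .
\]
Denote reduction modulo $v$ by a bar. Then $\bar f'=\bar f_0|_{X_n=0}$ lies in the subspace $V_0\subset V$ of models that do not involve $X_n$.

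We claim that $\bar f'$ defines a finite reduced scheme in $\PP^{n-1}$. Let $G_0=G\cap(GL_{n-1}\times GL_n\times GL_1)$, and let $W\subset V_0$ be the smallest $G_0$-stable closed subvariety over $\CC$ that contains $\bar f'$. By minimality, $\bar f'$ is a smooth point of $W$. The factors of \eqref{wedge} with $\mu\in V_0$ have $w_\mu=0$. They reduce to the components of $d\bar f'+\bar\theta_0\bar f'$, where $\theta_0$ is the block diagonal part of $\theta$. This vector-valued form takes values in the tangent space of $W$.

If $W\ne V_0$, these factors are therefore linearly dependent modulo $v$, and their product has positive order. The product of the remaining factors has order at least $\sum w_\mu-R$, so \eqref{df} would be strict. Thus $W=V_0$, and the claim follows. Equivalently, the hyperplane $X_n=0$ meets $C_{\bar f_0}$ transversally at smooth points.

\smallskip
\emph{Step 5. The limit scheme.}
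The line bundle $\OO(a)$ has degree $k+1$ on $C_{f_0}$. Let $y_{k+1}$ be the point with $y_1+\dots+y_{k+1}\in|\OO_{C_{f_0}}(a)|$. By Abel's theorem, $\omega'_1+\dots+\omega'_{k+1}=0$ in $\Omega^1_{K/K_1}$. So in \eqref{factor} we may use any $k$ of these $k+1$ points.

Suppose that some $y_i$ reduces to a point of $X_n=0$. By Step 4, $\omega'_i$ is then a unit times $dz$, where $z=X_n/X_l$ for some $l$ and $v(z)>0$. This gives $\ell_v(\Omega)>0$. Hence no $y_i$ reduces to that hyperplane.

Choose an integral form $q$ of degree $a$ that cuts out $y_1+\dots+y_{k+1}$, with $\bar q$ not in the span of the equations $\bar f_0$. The curve $C_{\bar f_0}$ is an integral complete intersection, so $\bar q$ does not vanish identically on it. The zeros of $\bar q$ on this curve are therefore the reductions of the $y_i$, and none of them lies on $X_n=0$. Put
\[
q'=q(X_0,\dots,X_{n-1},sX_n).
\]
Then $\bar f'$ and $\bar q'$ have the single common zero $(0:\dots:0:1)$. Applying $g$, we obtain $n$ integral forms of degree $a$ that vanish at all the $x_i$ and whose reductions have a finite intersection. This intersection contains the flat limit.
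\end{proof}

Let $\mathbf B_+(N)$ denote the augmented base locus of $N$. By definition, a point lies outside it if $N\sim_\QQ N'+E$, with $N'$ ample and $E$ an effective $\QQ$-divisor missing the point.

\begin{lemma}\label{base}
Suppose that $\eta\in H$ imposes independent conditions on forms of degree $j$. Suppose also that the scheme cut out by $H^0(\mathcal I_\eta(j))$ has only finitely many subschemes of length $k$. Then $\eta\notin\mathbf B_+(N_j)$.
\end{lemma}

\begin{proof}
The determinants define a rational map from $H$ to a Grassmannian, which is regular and quasi-finite at $\eta$. Resolve it by a normal modification that is an isomorphism near $\eta$. By Zariski's main theorem, the Stein factorization of the resulting morphism is an isomorphism near $\eta$. Hence, for any ample $N'$, the line bundle $mN_j-N'$ has a section not vanishing at $\eta$ when $m\gg0$.
\end{proof}

\begin{proposition}\label{places}
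Let $(n,k)$ be as in Theorem \ref{A}. Set $(a,c_1,c_2)=(3,0,1)$ if $n=2$, and $(a,c_1,c_2)=(2,n-3,2)$ if $n\ge3$. Then $N_a$ is big, the pair $(X^k,\fa_1^{c_1}\fa_a^{c_2})$ is lc, and none of its lc places has center on $H$ contained in $\mathbf B_+(N_a)$. (The factor $\fa_1^{c_1}$ is omitted when $c_1=0$.)
\end{proposition}

\begin{proof}
Lemma \ref{base} applies to $k$ general points, so $N_a$ is big.

Let $n\le3$. By Proposition \ref{estimate} the pair is lc, and the center $\eta$ of an lc place has colength one in a complete intersection $\Gamma$ of $n$ forms of degree $a$. Since $a=na-n-1$, the Cayley--Bacharach theorem for schemes \cite[Theorem CB7]{EGH} shows that every form of degree $a$ through $\eta$ contains $\Gamma$. So $\eta$ imposes $10-n=k$ conditions. Being Gorenstein, $\Gamma$ has only finitely many subschemes of colength one. Thus Lemma \ref{base} applies.

Now let $n\ge4$ and $k\le5$. By taking an $SL_{n+1}$-equivariant log resolution, we see that it suffices to test invariant valuations $v$, and that all lc places are invariant. Work in the chart $X_0=1$. Let $r_0=(1,\dots,1),r_1,\dots,r_n$ be the rows of the $(n+1)\times k$ matrix of coordinates of the points. The minors on a fixed set of columns span an irreducible representation of $SL_{n+1}$, so they all have the same valuation.

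Let $dr_j$ be the wedge product of the differentials of the entries of $r_j$. We claim that for $j\ge4$, modulo the differentials of the earlier rows, $dr_j$ is represented by a form of order at least $v(\fa_1)$.

If $j\ge k$, write $r_j=\sum_{i<k}\gamma_ir_i$. The $\gamma_i$ are integral by Cramer's rule, and
\[
dr_j\equiv\pm\det(r_0,\dots,r_{k-1})\,d\gamma_0\wedge\dots\wedge d\gamma_{k-1}.
\]
The only other case is $j=4$, $k=5$. Here we write $r_4=\sum_{i<4}\gamma_ir_i+(0,0,0,0,z)$. Again the $\gamma_i$ are integral, and
\[
dr_4\equiv\pm\det(r_0,\dots,r_4)\,d\gamma_0\wedge\dots\wedge d\gamma_3\wedge d\log z .
\]
This proves the claim.

Let $v'$ be the restriction of $v$ to $(\PP^3)^k$ under projection to the first four rows, and let $\fa_2'$ be the ideal of determinants of quadrics there. By the claim and Proposition \ref{estimate},
\[
A(v)-(n-3)\,v(\fa_1)\ \ge\ A(v')\ \ge\ 2v'(\fa_2')\ \ge\ 2v(\fa_2).
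\]
So the pair is lc. Since $k<7$, equality forces $v'$ to be trivial. The center of $v$ then consists of distinct points whose projections to $\PP^3$ are general. Such points are either linearly independent or five general points of a $3$-plane. They impose independent conditions on quadrics and are cut out by quadrics, so Lemma \ref{base} applies again.
\end{proof}

\begin{theorem}\label{fano}
Let $(n,k)$ be as in Theorem \ref{A}, and let $L=\OO(d)$ with $d\ge k-1$. Then $P$ and $\ts_k$ are of Fano type.
\end{theorem}

\begin{proof}
Here $P'=P$. Let $D_1\sim_\QQ c_1N_1$ and $D_2\sim_\QQ c_2N_a$ be sums of many general determinantal divisors with small coefficients, where $D_1=0$ if $c_1=0$. Put
\[
B=Z+\pi^*(D_1+D_2).
\]
We have $c_1+c_2=n-1$ and $c_1+ac_2=n+1$, so $K_P+B\sim_\QQ0$ by \eqref{classes}.

By Bertini's theorem on a log resolution, $(X^k,\overline D_1+\overline D_2)$ is lc and has the same lc places as the pair in Proposition \ref{places}. By Lemma \ref{compare}, $(P,B)$ is lc, and each of its lc places induces on $X^k$ either the trivial valuation or an lc place. Thus none of the finitely many lc centers of $(P,B)$ maps into $\mathbf B_+(N_a)$. We can therefore write $c_2N_a\sim_\QQ N'+E$, where $N'$ is ample, $E$ is effective, and $\pi^*E$ contains no lc center of $(P,B)$. Set
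\[
B'=(1-\varepsilon)(Z+\pi^*D_1)+\pi^*E .
\]
Since $Z$ is $\pi$-ample, the divisor
\[
-(K_P+B')\sim_\QQ\pi^*N'+\varepsilon(Z+\pi^*D_1)
\]
is ample for small rational $\varepsilon>0$.

If $w$ is an lc place of $(P,B)$, then
\[
A(w;P,B')=\varepsilon\, w(Z+\pi^*D_1)+w(\pi^*D_2).
\]
This number is positive. Otherwise $w(B)=0$, so $w$ would have log discrepancy zero on the smooth variety $P\setminus Z$. Checking on a common log resolution, we conclude that $(P,(1-c)B+cB')$ is klt for small rational $c>0$. Its log canonical divisor is anti-ample, so $P$ is of Fano type.

Finally, a normal projective variety that is the image of a variety of Fano type under a morphism is again of Fano type \cite{FG}, \cite[Corollary 5.5]{GOST}. We apply this to $t:P\to\ts_k$.
\end{proof}

\section{Non log canonicity in higher order}

We return to an arbitrary $X$. The proof below has two parts. First we show that any boundary on $\ts_k$ gives $Z$ a coefficient that is almost $1$ or larger. Then we show that $Z$ is too singular to carry such a coefficient.

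\begin{theorem}\label{notlc}
Suppose that $n=2$ and $k\ge9$, or that $n\ge3$ and $k\ge8$. Under Assumption \ref{assumption}, $\ts_k$ is not of lc type.
\end{theorem}

\begin{lemma}\label{coefficient}
Under Assumption \ref{assumption}, let $U_0\subset\ts_k$ be an open set meeting $t(Z)$. Let $\Delta\ge0$ be a $\QQ$-divisor on $U_0$ with $K_{U_0}+\Delta$ $\QQ$-Cartier. Then on $P'\cap t^{-1}(U_0)$ we have
\[
t^*(K_{U_0}+\Delta)=K_P+bZ+B',\qquad B'\ge0,\quad b>\tfrac{33}{34}.
\]
\end{lemma}

\begin{proof}
Define $b$ and $B'$ by this formula, with $Z\not\subset\operatorname{Supp}B'$. No divisor other than $Z$ is contracted, so $B'\ge0$. By \eqref{classes}, $B'$ is $\QQ$-Cartier.

Fix general points $x_1,\dots,x_{k-1}$ and a general functional $\varphi$ supported on them. Let $x_k$ move along a general complete intersection of $n-1$ members of $|L|$. This curve misses $x_1,\dots,x_{k-1}$, so we obtain a complete curve $C\subset Z$ over the reduced locus. It is contracted by $t$ to a point of $U_0$. Such curves cover a dense subset of $Z$, so $B'\cdot C\ge0$. We also have $\xi\cdot C=\pi^*\delta\cdot C=0$. Now \eqref{classes} gives
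\[
0\ge(K_P+bZ)\cdot C=K_X\cdot L^{n-1}+(1-b)L^n .
\]
Since $(L+34K_X)\cdot L^{n-1}>0$, it follows that $1-b<1/34$.
\end{proof}

\begin{lemma}\label{collision}
Let $(n,k)$ be as in Theorem \ref{notlc}. There is a divisorial valuation $w$ with center in $Z\subset P'$ such that $A(w;P,bZ)<0$ for every $b>33/34$.
\end{lemma}

\begin{proof}
Put $(r,j,e)=(2,9,17)$ if $n=2$, and $(r,j,e)=(3,8,11)$ if $n\ge3$. Let $m_1,\dots,m_j$ be distinct monomials in $r$ variables, with degrees as small as possible. The sum of their degrees is $e$, and
\begin{equation}\label{minusone}
r(j-1)-(r-1)e=-1 .
\end{equation}

Choose an affine open set $U\subset X$ on which $L$ is trivial, with \'etale coordinates $(u',u''):U\to\mathbb A^r\times\mathbb A^{n-r}$. We let $x_1,\dots,x_j$ collide along a general $r$-dimensional germ, by setting
\[
u'(x_i)=p+sy_i,\qquad u''(x_i)=\sum_{l=1}^jc_l\,m_l(sy_i)\qquad(1\le i\le j).
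\]
Here $p,y_i\in\mathbb A^r$ and $c_l\in\mathbb A^{n-r}$. We normalize $y_1=0$, and we take the first coordinate of $y_2$ to be $1$. We choose the branch on which every $x_i$ with $i\le j$ equals $x_1$ at $s=0$. Together with $x_{j+1},\dots,x_k$ and the ratios $\varphi_i/\varphi_1$, these parameters give a dominant, generically finite map to $Y$. Let $w$ be the order of vanishing along $s=0$. Its center lies over $H'$.

The determinant $\det(m_l(sy_i))$ has order $e$. Computing the Jacobian of the parametrization, we find
\begin{equation}\label{jacobian}
A(w;Y,\partial Y)=r(j-1)+(n-r)e .
\end{equation}

Choose $g_1,\dots,g_k\in\OO(U)$ that give a basis of $E_\OO$ at the center of $w$. Let $D$ be the divisor of $g_1\wedge\dots\wedge g_k$ on $H_U$. Then $w(\pi^*D)=0$ on $P$, while $\overline D$ is the divisor of $J=\det(g_l(x_i))$. Put $e'=w(J)$.

Along the germ, each $g_l$ is a power series in $u'-p$. So every $j\times j$ minor formed from the points $x_1,\dots,x_j$ has order at least $e$. By Laplace expansion, $e'\ge e$.

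Normalize $\varphi_1=1$. The functional $\varphi$ is integral, and $\varphi(1)=\sum\varphi_i$ is a unit. Hence a local equation of $Z$ is
\[
\det\big(\varphi(g_lg_m)\big)=J^2\varphi_1\cdots\varphi_k ,
\]
and $w(Z)=2e'>0$.

By \eqref{classes}, Lemma \ref{compare} applies to the divisor $(n-1)D$. Using \eqref{jacobian}, we obtain for $b>33/34$
\begin{align*}
A(w;P,bZ)&=r(j-1)+(n-r)e-(n-1)e'+2(1-b)e'\\
&\le r(j-1)-(r-1)e+2(1-b)e\\
&=-1+2(1-b)e .
\end{align*}
The inequality holds because the coefficient of $e'$ is negative, and the last equality is \eqref{minusone}. Since $e\le17$, the result is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notlc}]
Let $w$ be as in Lemma \ref{collision}, and let $z\in t(Z)$ be a point of its center. Suppose that $(U_0,\Delta)$ is an lc pair with $z\in U_0$. With $b$ and $B'$ as in Lemma \ref{coefficient}, we get
\[
0\le A(w;U_0,\Delta)=A(w;P,bZ+B')\le A(w;P,bZ)<0,
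\]
a contradiction.
\end{proof}

\begin{thebibliography}{GOST}

\bibitem[BS]{BS} M.~Bhargava and A.~Shankar, \emph{Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank 0}, Ann. of Math. \textbf{181} (2015).

\bibitem[Br]{Br} J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$}, Invent. Math. \textbf{41} (1977).

\bibitem[CLPS]{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem[CS]{CS} C.-C.~Chou and L.~Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018); arXiv:1503.01099.

\bibitem[ENP]{ENP} L.~Ein, W.~Niu and J.~Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020).

\bibitem[EGH]{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996).

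\bibitem[F]{F} T.~Fisher, \emph{The invariants of a genus one curve}, Proc. Lond. Math. Soc. \textbf{97} (2008).

\bibitem[FG]{FG} O.~Fujino and Y.~Gongyo, \emph{On canonical bundle formulae and subadjunctions}, arXiv:1009.3996.

\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1201.1133.

\bibitem[JK]{JK} J.~Jelisiejew and H.~Keneshlou, \emph{On construction of $k$-regular maps to Grassmannians via algebras of socle dimension two}, arXiv:2112.14106.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Sc]{Sc} L.~Scala, \emph{Singularities of the isospectral Hilbert scheme}, arXiv:1510.03071.

\bibitem[U]{U} B.~Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016).

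\end{thebibliography}
\end{document}
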